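# A short proof of the concatenation tree theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Sawada, Sears, Trautrim and Williams proved that traversing a concatenation tree in right–current–left (RCL) order spells the universal cycle given by the corresponding cycle-joining successor rule. We give a short, self-contained proof of the full theorem. We write down the output $W$ of the successor rule and show, by one telescoping calculation, that it satisfies $PW=RP$. Here $R$ is the RCL concatenation and $P$ is a prefix of the root's label, so $R$ is a rotation of $W$. Periodic nodes need no separate treatment. The same argument also removes the Chain Property hypothesis.

## 1. Previous work and what is new

Fredricksen and Maiorana [4] constructed a de Bruijn sequence by concatenating the aperiodic prefixes of necklaces in lexicographic order. Dragon et al. [3] did the same in colexicographic order. Gabric and Sawada [5] gave sufficient conditions on neighbouring words that cover both constructions. Gabric, Sawada, Williams and Wong [6, 7] developed general successor rules based on cycle joining.

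The main theorem of Sawada, Sears, Trautrim and Williams [10], stated as Theorem 1 below, connects the two approaches. Their proof removes a leaf and shows that it can be joined back at the required place. In the arXiv version, this uses a six-case classification of consecutive nodes in the traversal and eight lemmas. Six of these lemmas concern periodic nodes, and two of them require further inductions.

I know of no other proof of the general theorem. Campbell, Janik-Jones and Sawada [2] recently simplified the definitions for left trees in which every non-root periodic node is a leaf, but they quote the theorem from [10].

This paper contributes the following.

1. **A proof of Theorem 1 at full strength from two short lemmas.** It covers all alphabets, left and right trees, every root change index, and periodic nodes anywhere in the tree. It never compares consecutive nodes of the traversal, and it uses no outside result. The new ingredient is the identity in Lemma 3.
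2. **An extension to trees without the Chain Property** (Theorem 4).

Two ideas are borrowed. The tour in Section 3 is the usual nesting of cycles, which goes back to Hierholzer [8] and is made explicit for the prefer-max sequence by Amram, Rubin and Weiss [1]. The equation $PW=RP$ is the classical conjugacy equation for words [9].

## 2. Definitions and statement

The definitions are those of [10], with some added notation.

Fix $n\ge1$ and a finite alphabet. A *universal cycle* for a set $S$ of words of length $n$ is a cyclic word of length $|S|$ whose windows of length $n$ are exactly the words of $S$. Windows wrap around as often as necessary. The *successor rule* maps each window to the letter that follows it.

The *aperiodic prefix* of a word $\alpha$ is the shortest word of which $\alpha$ is a power. Its length is the *period* of $\alpha$, which is also the number of distinct rotations of $\alpha$.

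### Cycle-joining trees

A *PCR-based cycle-joining tree* $\mathbb T$ is a rooted tree whose nodes are distinct rotation classes of words of length $n$. Each edge carries a *conjugate pair* $(x\beta,y\beta)$, where $x\ne y$ are letters, $x\beta$ belongs to the parent, and $y\beta$ belongs to the child. We say that the child is *attached at* $x\beta$. Let $\rho$ be the root, and let $S$ be the union of the nodes.

The *Chain Property* says that no two children of a node are joined to it with the same $\beta$. Thus at most one child is attached at any word. Each node also has at most one parent, so the arrows $x\beta\to y\beta$ given by the conjugate pairs partition $S$ into maximal directed paths
$$x_1\beta\to x_2\beta\to\cdots\to x_m\beta .$$
These paths are the *chains*. A word in no conjugate pair counts as a chain with $m=1$. The two successor rules of [10] are
$${\uparrow}f_1(x_j\beta)=x_{j+1},\qquad {\downarrow}f_1(x_j\beta)=x_{j-1},$$
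with subscripts taken modulo $m$.

### Concatenation trees

Each node receives a *label*, which is one of its words, and a *change index* in $\{1,\dots,n\}$, called its *index* for short. Both are arbitrary at the root.

Suppose that $v$ has label $a_1\cdots a_n$ of period $p$ and has index $c$. Its *acceptable range* is $\{s+1,\dots,e\}$, where
$$p\mid s,\qquad e=s+p,\qquad s<c\le e .$$
Write
$$\operatorname{ap}(v)=a_1\cdots a_p,\qquad v\langle i\rangle=a_{i+1}\cdots a_n\,a_1\cdots a_i\quad(0\le i\le n).$$
The words $v\langle s+1\rangle,\dots,v\langle e\rangle$ are the words of $v$, each listed once, and $v\langle s\rangle=v\langle e\rangle$.

Let $u$ be a child of $v$ with conjugate pair $(x\beta,y\beta)$. There is a unique $i$ in the acceptable range of $v$ with $v\langle i-1\rangle=x\beta$. The index of $u$ is $i$, and its label is obtained from that of $v$ by replacing $a_i=x$ with $y$. Thus
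$$\text{a child }u\text{ of index }i\text{ is joined to }v\text{ by the pair }\bigl(v\langle i-1\rangle,\ u\langle i-1\rangle\bigr).\tag{1}$$
By the Chain Property, distinct children of $v$ have distinct indices.

Children of index greater than $c$ are *right children*, and those of index less than $c$ are *left children*. A child of index $c$ is a left child in the *left concatenation tree* and a right child in the *right concatenation tree*. Let $r_i$ and $\ell_i$ denote the right and left child of $v$ of index $i$. **In all formulas, a missing child contributes the empty word or list.**

The RCL traversal recursively visits the right children, then the current node, then the left children. Each side is taken in order of increasing index. Concatenating aperiodic prefixes in this order gives
$$R(v)=R(r_c)\cdots R(r_e)\ \operatorname{ap}(v)\ R(\ell_{s+1})\cdots R(\ell_c).\tag{2}$$

**Theorem 1** ([10]). *Let $\mathbb T$ be a PCR-based cycle-joining tree with the Chain Property, with any root label and root index. Then $R(\rho)$ is a universal cycle for $S$. Its successor rule is ${\uparrow}f_1$ for the left concatenation tree and ${\downarrow}f_1$ for the right concatenation tree.*

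## 3. The proof

Let $f={\uparrow}f_1$ for the left tree and $f={\downarrow}f_1$ for the right tree.

Define the *tour* $L(v)$, a list of words of length $n$, by going once around the rotations of $v$ and inserting each child's tour at its index:
$$L(v)=\prod_{i=c}^{e}\bigl(L(r_i),\,v\langle i\rangle\bigr)\ \cdot\prod_{i=s+1}^{c-1}\bigl(L(\ell_i),\,v\langle i\rangle\bigr)\ \cdot\ L(\ell_c).\tag{3}$$
Products denote concatenation in order of increasing $i$. By construction, $L(\rho)$ lists each word of $S$ exactly once.

Separating the two ends of (3), we can write
$$L(v)=L(r_c)\,M(v)\,L(\ell_c),\tag{4}$$
where $M(v)$ begins with $v\langle c\rangle$ and ends with $v\langle c-1\rangle$. When $c=s+1$, this uses $v\langle e\rangle=v\langle s\rangle$.

**Lemma 2.** *In the list $L(\rho)$, read cyclically, each word $x\beta$ is followed by the word $\beta f(x\beta)$.*

*Proof.* Take a chain $x_1\beta\to\cdots\to x_m\beta$, and let $v_j$ be the node containing $x_j\beta$. If $m=1$, regard $v_2$ as missing.

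We first check that $x_1\beta$ is followed by $L(v_2)$ and then by $\beta x_1$. Choose $i$ in the acceptable range of $v_1$ with $v_1\langle i-1\rangle=x_1\beta$. Then $v_1\langle i\rangle=\beta x_1$, and $v_2$ is the child of index $i$. If $i$ is not the index of $v_1$, the assertion is read directly from (3). Otherwise $v_1$ is the root, since by (1) a parent would extend the chain. In that case the whole cyclic list consists of $M(v_1)$ and $L(v_2)$, by (4), and the assertion holds again.

Now let $j\ge2$. By (1), $x_j\beta=v_j\langle c_j-1\rangle$, where $c_j$ is the index of $v_j$. Hence $M(v_j)$ begins with $\beta x_j$ and ends with $x_j\beta$. Moreover, a child of $v_j$ has index $c_j$ exactly when it is attached at $x_j\beta$, that is, when it continues the chain.

Applying (4) repeatedly, we find that $L(v_2)$ is $M(v_2)\cdots M(v_m)$ in the left tree and $M(v_m)\cdots M(v_2)$ in the right tree. The cyclic list therefore reads, respectively,
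$$x_1\beta,\ \underbrace{\beta x_2,\dots,x_2\beta}_{M(v_2)},\ \dots,\ \underbrace{\beta x_m,\dots,x_m\beta}_{M(v_m)},\ \beta x_1$$
or
$$x_1\beta,\ \underbrace{\beta x_m,\dots,x_m\beta}_{M(v_m)},\ \dots,\ \underbrace{\beta x_2,\dots,x_2\beta}_{M(v_2)},\ \beta x_1 .$$
Each $x_j\beta$ is followed by $\beta x_{j+1}$ in the first display and by $\beta x_{j-1}$ in the second. Every word of $S$ lies on a chain, so the lemma follows. ∎

Let $W(v)$ be the word formed by the last letters of the entries of $L(v)$. Since $v\langle i\rangle$ ends with $a_i$,
$$W(v)=\prod_{i=c}^{e}\bigl(W(r_i)\,a_i\bigr)\ \cdot\prod_{i=s+1}^{c-1}\bigl(W(\ell_i)\,a_i\bigr)\ \cdot\ W(\ell_c).\tag{5}$$

**Lemma 3.** *If $v$ has label $a_1\cdots a_n$ and index $c$, then*
$$a_1\cdots a_{c-1}\ W(v)\;=\;R(v)\ a_1\cdots a_{c-1}.$$

*Proof.* We use induction on the height of $v$. Put $P_i=a_1\cdots a_i$, with $P_0$ empty. The label of a child $u$ of index $i$ also begins with $P_{i-1}$, so the induction hypothesis gives
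$$P_{i-1}W(u)=R(u)P_{i-1},\qquad\text{and hence}\qquad P_{i-1}\,W(u)\,a_i=R(u)\,P_i .\tag{6}$$
These equations hold trivially for a missing child, so the argument includes leaves. Since $p\mid s$ and $e=s+p$, both $P_s$ and $P_e$ are powers of $\operatorname{ap}(v)$, and
$$P_e=\operatorname{ap}(v)\,P_s .\tag{7}$$
Now move the prefix through (5) from left to right:
$$
\begin{aligned}
P_{c-1}W(v)
&=R(r_c)\cdots R(r_e)\ P_e\prod_{i=s+1}^{c-1}\bigl(W(\ell_i)a_i\bigr)\cdot W(\ell_c) &&\text{by (6)}\\
&=R(r_c)\cdots R(r_e)\ \operatorname{ap}(v)\,P_s\prod_{i=s+1}^{c-1}\bigl(W(\ell_i)a_i\bigr)\cdot W(\ell_c) &&\text{by (7)}\\
&=R(r_c)\cdots R(r_e)\ \operatorname{ap}(v)\ R(\ell_{s+1})\cdots R(\ell_c)\ P_{c-1} &&\text{by (6)}\\
&=R(v)\,P_{c-1} &&\text{by (2).}\qquad\blacksquare
\end{aligned}
$$

*Proof of Theorem 1.* Write $W=W(\rho)$ and $R=R(\rho)$. By Lemma 2, each entry of the cyclic list $L(\rho)$ is obtained from the previous entry by deleting its first letter and appending the letter given by $f$. The entries are therefore the successive windows of the cyclic word $W$. So $W$ is a universal cycle for $S$ with successor rule $f$.

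By Lemma 3, $PW=RP$ for some word $P$. Thus $|W|=|R|$ and $PW^k=R^kP$ for every $k$, which gives $PWWW\cdots=RRR\cdots$. Hence $W$ is a factor of $RRR\cdots$ of length $|R|$, that is, a rotation of $R$. The two cyclic words are equal. ∎

## 4. An example

Take $n=4$ and the path with labels $0111,\ 0101,\ 0100,\ 0000$, from root to leaf, and indices $1,3,4,2$. It has a periodic internal node and a periodic leaf. With brackets around the tours of the proper subtrees, the tour is
$$1110,\ 1101,\ \bigl[\,1010,\ [\,0100,\ 1000,\ [0000],\ 0001,\ 0010\,],\ 0101\,\bigr],\ 1011,\ 0111 .$$
Each row of the table satisfies $PW=RP$.

| Label | Index | Acceptable range | $P$ | $W$ | $R$ |
|---|---|---|---|---|---|
| 0000 | 2 | {2} | 0 | 0 | 0 |
| 0100 | 4 | {1,2,3,4} | 010 | 00010 | 0100·0 |
| 0101 | 3 | {3,4} | 01 | 0000101 | 0100·0·01 |
| 0111 | 1 | {1,2,3,4} | empty | 01000010111 | 0100·0·01·0111 |

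One can picture the moving prefix in Lemma 3 as a queue. Letters of $W$ enter at the back. When the tour reaches the end of the acceptable range of $v$, the queue holds a power of $\operatorname{ap}(v)$, and one copy leaves at the front. The blocks leave in RCL order.

## 5. Removing the Chain Property

This section is not needed for Theorem 1.

Let $\mathbb T$ be any PCR-based cycle-joining tree. Assign labels and indices as in Section 2, where siblings may now share an index. At a node of index $c$, put children of larger index on the right and children of smaller index on the left. Put each child of index $c$ on either side, independently of all other choices. Order each side by nondecreasing index, breaking ties arbitrarily.

A *cluster* is a connected component of the graph on $S$ whose edges are the conjugate pairs of $\mathbb T$. It has the form $\{x_1\beta,\dots,x_m\beta\}$. These words have different letter counts, so they lie in different nodes. Number them in the order in which the RCL traversal visits those nodes.

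**Theorem 4.** *For every such choice of sides and orders, the RCL concatenation is a universal cycle for $S$. On each cluster its successor rule is $x_j\beta\mapsto x_{j+1}$, with subscripts modulo $m$.*

*Proof.* Let $r_i$ and $\ell_i$ now denote the ordered sequences of right and left children of index $i$. Extend $R$, $L$ and $W$ to such sequences by concatenation. Equations (1)–(5) still hold. The first equation of (6) passes from single children to sequences, so the proof of Lemma 3 is unchanged. It remains to prove Lemma 2 for the new rule.

The nodes and edges of a cluster form a subtree $K$ of $\mathbb T$. Let $t$ be its top node, and consider any other node $v\in K$, of index $c$. By (1), its word $x_j\beta$ in the cluster is $v\langle c-1\rangle$. Thus $M(v)$ runs from $\beta x_j$ to $x_j\beta$, and the children of $v$ in $K$ are exactly those of index $c$. Recursion (4) has the form right–current–left. Applying it repeatedly therefore expresses $L(v)$ as the concatenation, in RCL order, of the lists $M(u)$ for $u\in K$ at or below $v$.

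Let the word of $t$ in the cluster be $x\beta=t\langle i-1\rangle$, with $i$ in the acceptable range of $t$.

- If $i$ is not the index of $t$, then all children of $t$ in $K$ are on one side. So $t$ is first or last in the RCL order on $K$. By (3), the part of the tour between $x\beta$ and $\beta x$ consists of the lists $M(u)$, for $u\in K\setminus\{t\}$, in RCL order.
- If $i$ is the index of $t$, then $t$ is the root by (1), and the expansion above applies to $t$ as well. The whole tour consists of the lists $M(u)$, for $u\in K$, in RCL order.

In both cases $x_j\beta$ is followed cyclically by $\beta x_{j+1}$. The proof now ends exactly as for Theorem 1. ∎
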